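# Exact nucleation exponents for static and dynamic impurities in a lattice-gas model of solute precipitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading exponent of the nucleation rate in the two dimensional Ising lattice gas with impurities, in the limit of weak supersaturation with impurity density proportional to the supersaturation. The results are proved for every subcritical temperature and all impurity-solute and impurity-solvent interaction energies. These energies enter through one explicit partition coefficient. For static impurities we obtain the typical rate and all its positive moments. The barrier governing the sample-averaged rate is the arithmetic mean of a family of classical barriers, and the barrier for dynamic impurities is the harmonic mean of the same family. Mobility therefore gives an exponential gain even over the averaged static rate. We also find the exact densities below which the static and dynamic barriers saturate with increasing impurity-solute repulsion.

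## I. Introduction

The two dimensional Ising lattice gas is a standard test of classical nucleation theory (CNT). For the pure model, Schonmann and Shlosman [1] proved that the classical barrier controls metastability at weak supersaturation, at every subcritical temperature.

Mandal and Quigley [2] simulated this model with impurities of variable interaction energy. They found that the barrier grows with the difference $\epsilon_d$ between the impurity-solute and impurity-solvent energies. For static impurities it saturated at density $0.004$ but not at $0.008$. For dynamic impurities it saturated at every density studied, and it lay below the static barrier. They did not obtain the saturation threshold, and the bulk and surface terms of CNT had to be fitted. Ettori, Mandal and Quigley [3] took simulations with neutral impurities to lower temperatures, and noted that a large sample nucleates at the disorder-averaged rate.

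Existing theory covers parts of this problem. Karpov and Oxtoby [4] and Sear [5] treated the barrier as a random variable with a model distribution. Yao and Jack [6] estimated the effect of a random field on a nucleus of fixed size. Poon, Seritan and Peters [7] derived a design equation for adsorbing additives. The closest rigorous work known to us is by Bodineau, Graham and Wouts [8], who bounded the lifetime of a bond-diluted model from above using rare catalytic regions.

Here we prove matching upper and lower bounds for the model of Ref. [2]. Let $m$ be the spontaneous magnetisation, $w$ the dimensionless surface free energy of a Wulff droplet of unit area, $\rho$ the impurity density, and $\kappa$ the partition coefficient of an impurity between precipitate and solution. Define

$$b(\theta)=\frac{w^2}{4\,(m\beta\Delta\mu+\rho\,\kappa^\theta\ln\kappa)} .$$

When $b(0)$ is positive and finite, the barriers in units of $k_BT$ are, to leading order,

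$$\underbrace{b(0)}_{\text{typical static}},\qquad \underbrace{\int_0^1 b(\theta)\,d\theta}_{\text{averaged static}},\qquad \underbrace{\Big[\int_0^1\frac{d\theta}{b(\theta)}\Big]^{-1}}_{\text{dynamic}} .\tag{1}$$

The first and last are CNT with the driving forces of dilute-solution thermodynamics, and our contribution there is the proof. The middle expression cannot be obtained by averaging over nuclei of any one size.

Section II defines the model and states two lemmas. Sections III and IV treat static and dynamic impurities. Section V derives the saturation thresholds and compares them with Ref. [2], and Section VI concludes. The lemmas are proved in the appendices.

## II. Model & Method

### A. Model and nucleation rate

A site holds solute ($\sigma_x=+1$), solvent ($\sigma_x=-1$) or an impurity. Let $\omega$ be the set of impurity sites. Like and unlike solute/solvent neighbours have energies $-J$ and $J$. An impurity has energy $\epsilon_\pm$ with a neighbour of spin $\pm1$, and zero with another impurity. Solute and solvent have chemical potentials $\pm\Delta\mu/2$. We write

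$$K=\beta J>K_c,\quad \epsilon_d=\epsilon_+-\epsilon_-,\quad h=\beta\Delta\mu/2=1/N,\quad \rho=rh,$$

and let $h\to0$ at fixed $K$, $\epsilon_\pm$ and $r>0$. The system is a square $\Lambda$ of side $RN$, centred at the origin and surrounded by solvent. Constants $c,C$ may depend on all fixed parameters.

The dynamics consists of Metropolis transmutations between solute and solvent. For dynamic impurities, a fraction $\alpha\le1/2$ of the moves are swaps of an impurity with another site. The swap displacements form any fixed finite symmetric set that connects $\Lambda$. Nearest-neighbour swaps and the distance-four swaps of Ref. [2] both qualify.

With $n_u$ solute particles present, the precipitated area in units of $N^2$ is

$$V=\frac{n_u-(1-m)|\Lambda|/2}{mN^2}.$$

Fix $0<v_A<v_B$ and put $A=\{V\le v_A\}$ and $B=\{V>v_B\}$. Let $\mathcal W$ be the centred Wulff shape of unit area. We take $R$ large enough that $N\sqrt{v_B}\,\mathcal W$ fits strictly inside $\Lambda$.

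The nucleation rate $I$ is the equilibrium number of transitions from $A$ to $B$ per unit time spent in $A$. If $\mu$ is the Gibbs measure and $\mathcal E$ the Dirichlet form of the dynamics, the Dirichlet principle [9] gives

$$I=\frac{1}{\mu(A)}\min\{\mathcal E(u):\ u=0\text{ on }A,\ u=1\text{ on }B\}.\tag{2}$$

The minimiser takes values in $[0,1]$, and $I\le N^C$.

### B. Partition coefficient

Let $\mu_0$ be the pure zero-field Ising measure in $\Lambda$ with solvent walls. Let $\mu^\pm$ be the pure infinite-volume phases, with averages $\langle\cdot\rangle_\pm$.

Place an independent, uniformly random fictitious spin on each impurity site. Counting these spins changes $V$ by $O(|\omega|/N^2)$, which affects none of our estimates. The Gibbs weight becomes proportional to $\mu_0(\sigma)e^{2mNV}W_\omega(\sigma)$. Adding an impurity at $x$ multiplies $W_\omega$ by a local factor bounded above and away from zero. If $x$ has no impurity neighbour, this factor is $e^{-h\sigma_x}f_x$, where

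$$f_x=\tfrac12\exp\Big[-\sum_{y\sim x}(K\sigma_x\sigma_y+\beta\epsilon_{\sigma_y})\Big].$$

Put $f_\pm=\langle f_x\rangle_\pm$. The partition coefficient is the ratio of these Widom insertion weights [10]. Let $S$ be the sum of the four spins adjacent to $x$. Averaging over $\sigma_x$ and using spin-flip symmetry gives

$$\kappa=\frac{f_+}{f_-}=\frac{\langle e^{-\beta\epsilon_dS/2}\,\mathrm{sech}\,KS\rangle_+}{\langle e^{\beta\epsilon_dS/2}\,\mathrm{sech}\,KS\rangle_+}.\tag{3}$$

Appendix D evaluates $\kappa$ and shows that it decreases strictly with $\epsilon_d$. It equals $1$ at $\epsilon_d=0$, and as $\epsilon_d\to\infty$ it tends to

$$\kappa_\infty=\mu^+(S=-4)/\mu^+(S=4)>0 .$$

### C. Two lemmas

Divide $\Lambda$ into square *cells* of side $N^{3/5}$, and each cell into *tiles* of side $N^{2/5}$, ignoring rounding. Put $d=N^{3/10}$. An impurity is *exposed* if it shares its tile with another impurity or lies within $2d$ of the tile boundary. We call $\omega$ *regular* if

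1. $|\omega|\le C_0N$;
2. only $o(N)$ impurities are exposed;
3. every union of at most $N^{3/4}$ cells contains $o(N)$ impurities.

Appendix A shows that irregular sets have probability below $e^{-CN}$ for any prescribed $C$, once $C_0$ is large. They can therefore be discarded from all averages below.

Define

$$Y_\omega(E)=f_-^{-|\omega|}\,\mu_0\big(e^{2mNV}W_\omega;\,E\big),$$

which is proportional to the Gibbs probability of the event $E$. For a union $P$ of cells, let $a(P)$ be its area divided by $N^2$.

**Lemma 1.** *Uniformly in regular $\omega$, we have $Y_\omega(A)\ge e^{-o(N)}$. If $E=A$, or $E=\{V=v+o(1)\}$ with $0\le v\le v_B$, then*

$$Y_\omega(E)\le e^{o(N)}\max_P\ e^{-N[w\sqrt{a(P)}-2m\,a(P)]}\,\kappa^{|\omega\cap P|}.\tag{4}$$

*The maximum is over unions of cells with $a(P)\le v_A+o(1)$ or $a(P)=v+o(1)$, respectively.*

The second lemma concerns a spin measure $\mu=\mu_0e^U/Y$ of one of two kinds.

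**(s)** Here $e^U=f_-^{-|\omega|}e^{2mNV}W_\omega$ with $\omega$ regular. Each cell contains $1+o(1)$ times the number of impurities prescribed by a density $\rho\,\xi(x/N)$, where $\xi>0$ is fixed, bounded and piecewise continuous. We set

$$F(v)=w\sqrt v-2mv-r\ln\kappa\int_{\sqrt v\,\mathcal W}\xi .\tag{5}$$

**(d)** Here $e^U=f_-^{-n}e^{2mNV}\overline W$, where $\overline W$ is the average of $W_\omega$ over all sets of $n=\lfloor\rho|\Lambda|\rfloor$ sites. We set

$$F(v)=F_{\rm dyn}(v)=w\sqrt v-2mv-rR^2\ln\big[1+(\kappa-1)v/R^2\big].\tag{6}$$

**Lemma 2.** *Suppose $0\le u\le1$, with $u=0$ for $V\le v_A/2$ and $u=1$ for $V\ge v_B+o(1)$. Let $\sigma^x$ be $\sigma$ with the spin at $x$ reversed. In both cases,*

$$Y\sum_x\mu\big([u(\sigma^x)-u(\sigma)]^2\big)\ge\exp\Big[-N\max_{v\le v_B}F(v)-o(N)\Big].$$

## III. Static impurities

Let each site be an impurity independently with probability $\rho$, and let $\mathbb E$ denote the average over samples. Define

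$$g(\theta)=2m+r\kappa^\theta\ln\kappa,\qquad G(\theta)=\max_{0\le v\le v_B}\big[w\sqrt v-g(\theta)v\big].\tag{7}$$

The function $g$ is nondecreasing. The maximiser $v_*(\theta)$ equals $\min\{v_B,\,w^2/4g(\theta)^2\}$ if $g(\theta)>0$, and $v_B$ otherwise. It is continuous and nonincreasing.

**Theorem 1.** *Let $q>0$ and $2g(q)\sqrt{v_A}<w$. Then*

$$\lim_{h\to0}\,-h\ln\mathbb E[I^q]=\int_0^qG(\theta)\,d\theta,\tag{8}$$

*and $-h\ln I\to G(0)$ in probability.*

*Proof.* **Upper bound on the moments.** For $v\in[v_A,v_B]$, use the test function $\mathbf 1\{V>v\}$ in Eq. (2). This gives

$$I\le N^C\,Y_\omega\big(V=v+o(1)\big)/Y_\omega(A).\tag{9}$$

We apply this bound at many sizes at once. Choose $0=\theta_0<\dots<\theta_p=q$, and put $\pi_j=\theta_j-\theta_{j-1}$ and $y_j=v_*(\theta_j)\in[v_A,v_B]$. Write $I^q=\prod_jI^{\pi_j}$ and bound the $j$th factor at $v=y_j$. Lemma 1 gives

$$I^q\le e^{o(N)}\sum_{P_1,\dots,P_p}\ \prod_{j=1}^p e^{-N\pi_j(w\sqrt{y_j}-2my_j)}\,\kappa^{\pi_j|\omega\cap P_j|},$$

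where $a(P_j)=y_j+o(1)$. There are $O(N^{4/5})$ cells, so the sum has $e^{o(N)}$ terms.

For any $e_j\in\{0,1\}$,

$$\kappa^{\sum_j\pi_je_j}-1\le\sum_je_j\big(\kappa^{\theta_j}-\kappa^{\theta_{j-1}}\big).$$

To see this, telescope the left side. The $j$th increment starts from $\sum_{i<j}\pi_ie_i\le\theta_{j-1}$, and increments of the convex function $\kappa^\theta$ increase with their starting point.

Take $e_j=\mathbf 1\{x\in P_j\}$ at each site $x$. Independence of the sites and $1+z\le e^z$ give

$$\mathbb E\prod_j\kappa^{\pi_j|\omega\cap P_j|}\le\exp\Big[rN\sum_ja(P_j)\big(\kappa^{\theta_j}-\kappa^{\theta_{j-1}}\big)\Big].$$

Therefore

$$\liminf\,-h\ln\mathbb E[I^q]\ge\sum_j\int_{\theta_{j-1}}^{\theta_j}\big[w\sqrt{y_j}-g(\theta)y_j\big]d\theta .$$

As the partition is refined, the right side tends to $\int_0^qG$.

**Lower bound on the moments.** We construct an optimal fluctuation in the sense of Lifshitz [11]. Let $\theta_*(v)$ be the length of the set $\{\theta\in[0,q]:v_*(\theta)\ge v\}$, and define

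$$\xi=\kappa^{\theta_*(v)}\quad\text{on the boundary of }\sqrt v\,\mathcal W.\tag{10}$$

Sample impurities independently with density $\rho\xi$. The mean number per cell is of order $N^{1/5}$, so Chernoff's bound shows that the hypotheses of case (s) hold with probability tending to one.

Equation (5) gives $F'(v)=w/(2\sqrt v)-g(\theta_*(v))$. This is positive below $v_*(q)$, zero between $v_*(q)$ and $v_*(0)$, and negative between $v_*(0)$ and $v_B$. Hence $\max F=F(v_*(q))=G(q)$.

Since $\xi\ln\kappa\le\kappa^q\ln\kappa$, and $w\sqrt v\ge g(q)v$ for $v\le v_A$, Eq. (4) gives $Y_\omega(A)\le e^{o(N)}$. Lemma 2 and Eq. (2) now yield

$$I\ge e^{-NG(q)-o(N)}.\tag{11}$$

By the law of large numbers, the log-likelihood ratio of the modified impurity law to the original is $N\Sigma+o(N)$ on these samples, where

$$\Sigma=r\int(\xi\ln\xi-\xi+1)=\int_0^q\theta\,g'(\theta)\,v_*(\theta)\,d\theta=\int_0^qG-qG(q).$$

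The second equality is Fubini's theorem. The third follows from $G'=-g'v_*$ and integration by parts. Thus Eq. (11) holds with original probability at least $e^{-N\Sigma-o(N)}$, which proves Eq. (8).

**Typical samples.** The same argument with $\xi=1$ gives $I\ge e^{-NG(0)-o(N)}$ with probability tending to one. Conversely, Markov's inequality with a moment $q'\le q$ bounds the probability of $I\ge e^{-N[G(0)-\delta]}$ by

$$\exp\Big(N\Big[q'G(0)-q'\delta-\int_0^{q'}G+o(1)\Big]\Big).$$

This tends to zero for small $q'$, because $G$ is continuous. ∎

Equation (10) with $q=1$ describes samples that attain the exponent of the mean rate. They have a core of impurity density $\kappa\rho$, surrounded by a halo in which the density returns to $\rho$. The free energy barrier is flat across the halo. Using only one size in Eq. (9) misses this structure, and at best gives the smaller dynamic exponent of Eq. (13) below.

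## IV. Dynamic impurities

Now let $n=\lfloor\rho|\Lambda|\rfloor$ conserved impurities move by swaps.

**Theorem 2.** *Let $2g(1)\sqrt{v_A}<w$ and $h\ln(1/\alpha)\to0$. Then*

$$\lim_{h\to0}\,-h\ln I=\max_{0\le v\le v_B}F_{\rm dyn}(v).\tag{12}$$

*Proof.* Gibbs probabilities are now proportional to $\overline Y$, the average of $Y_\omega$ over $n$-site sets. Insert the impurities one at a time. At each insertion only $O(N)$ of the $R^2N^2$ sites are unavailable, which is a relative error $O(1/N)$. The average of $\kappa^{|\omega\cap P|}$ is therefore

$$e^{O(1)}\big[1+(\kappa-1)a(P)/R^2\big]^n .$$

Averaging Lemma 1 gives $\overline Y(V=v+o(1))\le e^{-NF_{\rm dyn}(v)+o(N)}$.

We have $F_{\rm dyn}'\ge w/(2\sqrt v)-2m-r(\kappa-1)$, and $2m+r(\kappa-1)=\int_0^1g\le g(1)$. So $F_{\rm dyn}$ increases on $[0,v_A]$, and Lemma 1 also gives $\overline Y(A)=e^{o(N)}$. Equation (9), with $\overline Y$ in place of $Y_\omega$, proves the upper bound on $I$.

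For the lower bound, let $u(\sigma,\omega)$ be the minimiser in Eq. (2), and let $\bar u(\sigma)=\mu(u\,|\,\sigma)$. The spin marginal of $\mu$ is the measure of case (d), and $\bar u$ satisfies the hypotheses of Lemma 2. Write

$$\bar u(\sigma^x)-\bar u(\sigma)=[\bar u(\sigma^x)-u(\sigma^x,\omega)]+[u(\sigma^x,\omega)-u(\sigma,\omega)]+[u(\sigma,\omega)-\bar u(\sigma)].$$

A single flip changes the Gibbs weight by a bounded factor. Squaring and averaging therefore gives

$$\sum_x\mu\big([\bar u(\sigma^x)-\bar u(\sigma)]^2\big)\le N^C\big[\mathcal E(u)+\mu(\mathrm{Var}(u\,|\,\sigma))\big].$$

Appendix C shows that $\mu(\mathrm{Var}(u\,|\,\sigma))\le\alpha^{-1}N^C\mathcal E(u)$. Lemma 2 and $\overline Y(A)=e^{o(N)}$ complete the proof. ∎

The logarithm in Eq. (6) accounts for the finite supply of impurities. As $R\to\infty$, the driving force becomes $2m+r(\kappa-1)$. The exponent is the same for every mobility that is not exponentially small in $1/h$.

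## V. Saturation & behaviour map

Let $R\to\infty$ and then $v_B\to\infty$ in the exponents of Theorems 1 and 2. For the typical static rate, the mean static rate and the dynamic rate, we obtain

$$\Gamma_{\rm typ}=\frac{w^2}{4g(0)},\qquad \Gamma_{\rm av}=\frac{w^2}{4}\int_0^1\frac{d\theta}{g(\theta)},\qquad \Gamma_{\rm dyn}=\frac{w^2}{4[2m+r(\kappa-1)]}.\tag{13}$$

The first two are infinite if $g(0)\le0$, and the third is infinite if its denominator is not positive. Dividing by $h$ gives Eq. (1). For $\kappa\neq1$, the integral evaluates to

$$\Gamma_{\rm av}=\frac{w^2}{8m}\Big[1-\frac{1}{\ln\kappa}\ln\frac{2m+r\kappa\ln\kappa}{2m+r\ln\kappa}\Big].$$

**Corollary.**

*(a) If $\epsilon_d\ne0$ and $g(0)>0$, then $\Gamma_{\rm dyn}<\Gamma_{\rm av}<\Gamma_{\rm typ}$.*

*(b) Each exponent increases strictly with $\epsilon_d$ while it is finite.*

*(c) As $\epsilon_d\to\infty$, the two static exponents have finite limits if and only if $\rho<\rho_s$, and the dynamic exponent has a finite limit if and only if $\rho<\rho_d$, where*

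$$\rho_s=\frac{m\beta\Delta\mu}{\ln(1/\kappa_\infty)}\ <\ \rho_d=\frac{m\beta\Delta\mu}{1-\kappa_\infty}.\tag{14}$$

*Above its threshold, each exponent becomes infinite at a finite $\epsilon_d$.*

*Proof.* For $\kappa\ne1$, $g$ is strictly increasing, and $\int_0^1g=2m+r(\kappa-1)$. Part (a) then follows from Jensen's inequality.

For (b), recall that $\kappa$ decreases with $\epsilon_d$, so only $\Gamma_{\rm av}$ needs an argument. Since $\partial g/\partial\ln\kappa=r\,\partial_\theta(\theta\kappa^\theta)$, integration by parts gives

$$\frac{\partial}{\partial\ln\kappa}\int_0^1\frac{d\theta}{g}=-r\Big[\frac{\kappa}{g(1)^2}+2\int_0^1\frac{\theta\kappa^\theta g'}{g^3}\,d\theta\Big]<0.$$

Part (c) follows on letting $\kappa\downarrow\kappa_\infty$ in Eq. (13). ∎

At this order, the behaviour map in the $(\epsilon_+,\epsilon_-)$ plane depends only on $\epsilon_d$. Impurities promote nucleation for $\epsilon_d<0$ and inhibit it for $\epsilon_d>0$. At $\epsilon_d=0$ all three exponents equal the pure value $w^2/8m$. The surfactant and cross-nucleation effects of Ref. [2] change the barrier only by $o(1/h)$.

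Reference [2] linked static saturation to whether a critical nucleus fits into a void between impurities. In our limit the threshold is thermodynamic. Above $\rho_s$, strongly repelling impurities trapped in the precipitate cost more free energy than the supersaturation supplies. Dynamic impurities can be expelled, but their osmotic pressure produces a second threshold $\rho_d$.

At $\beta J=0.67$ and $\beta\Delta\mu=0.067$, the formulas of Appendix D give $m=0.9869$ and $\kappa_\infty=4.8\times10^{-6}$. Hence

$$\rho_s\approx0.0054,\qquad\rho_d\approx0.066 .$$

The static threshold lies between the densities $0.004$ and $0.008$ at which Ref. [2] did and did not observe saturation. The dynamic threshold lies above the densities simulated there. These simulations use a finite supersaturation and their own disorder average, so the comparison is a consistency check and not part of the proof.

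## VI. Conclusion

We have obtained exact nucleation exponents for the lattice gas with static and dynamic impurities, at every subcritical temperature and for all interaction energies. They contain no fitted parameters. In the dilute, weakly supersaturated limit they establish the monotonicity and the advantage of mobility observed in Ref. [2], and they locate both saturation thresholds. They also show that the typical and sample-averaged static rates have different exponents whenever $\epsilon_d\neq0$ and the barriers are finite.

The limit $h\to0$ is taken before $\epsilon_d\to\infty$, and the rate is defined through the total excess of solute rather than the largest cluster. We have not determined subleading terms, the behaviour at fixed $\rho$, or the infinite-volume lifetime, which also involves droplet growth.

## Appendix A: Proof of Lemma 1

We use the Edwards–Sokal coupling of spins and Fortuin–Kasteleyn bonds [12], and three known facts for $K>K_c$.

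**(F1)** For any boundary condition on a square of large radius $\ell$, a dual-open path joins the centre to the boundary with probability at most $e^{-c\ell}$ (Ref. [13] and duality). The standard monotone coupling gives the following consequence. If a domain with constant boundary spin $\pm$ contains the $\ell$-neighbourhood of a set $X$, the law of the spins on $X$ is within $C|X|e^{-c\ell}$ of $\mu^\pm$ in total variation. The states $\mu^\pm$ are ergodic and tail trivial.

**(F2)** Let $\tau$ be the surface tension, that is, the direction-dependent decay rate of dual connections, so that $w=\oint_{\partial\mathcal W}\tau$. For $v$ such that $N\sqrt v\,\mathcal W$ fits in $\Lambda$, we have $\mu_0(V\ge v)\le e^{-Nw\sqrt v+o(N)}$ [14].

**(F3)** On a finite set $T\subset\mathbb Z^2$ with any boundary spins, the pure Ising measure satisfies

$$\mathrm{Var}(u)\le e^{C\sqrt{|T|}}\sum_{x\in T}\big\langle[u(\sigma^x)-u(\sigma)]^2\big\rangle .$$

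This is the cut-width bound [15], since planar separators [16] give $T$ cut-width $O(\sqrt{|T|})$.

Call an event *negligible* if its probability is $o(e^{-CN})$ for every $C$. A bound proved for every fixed tolerance $\delta>0$ also holds for some $\delta_N\to0$, by a diagonal argument. This is the meaning of $o(N)$ in the definition of regularity.

**Regularity.** Suppose sites are occupied independently with probabilities $O(1/N)$. A binomial variable with mean $\lambda$ exceeds $t$ with probability at most $(e\lambda/t)^t$. This gives the claimed bound for condition 1.

The mean number of impurities near tile boundaries is $O(N^{9/10})$. The mean number in a given union of $N^{3/4}$ cells is $O(N^{19/20})$, and there are $e^{o(N)}$ such unions. The number of impurities in multiply occupied tiles has moment generating function $e^{O(N^{4/5})}$ at every fixed argument. Failure of conditions 2 or 3 is therefore negligible. Conditioning on $|\omega|=n$ costs only a power of $N$.

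**Labels.** The following coarse graining is in the style of Pisztora [17]. In each tile, find the outermost open circuit that lies within distance $d$ of the tile boundary and surrounds the rest of the tile. Let $\mathcal G$ record these circuits, together with all spins and bonds not enclosed by them. Given $\mathcal G$, the interiors are independent Ising systems with constant boundary spins.

Label a cell $\pm$ if all its tiles have circuits of spin $\pm$, and leave it unlabelled otherwise. Let $P$ be the union of the $+$ cells.

An unlabelled cell contains a dual path of diameter at least $d/2$. Indeed, either some tile has no circuit, or two adjacent tiles have circuits of opposite spin. In the second case, the rectangle of width $d$ joining their centres has a dual crossing.

Discard the $O(N^{2/5})$ cells next to the wall, and split the rest into nine classes with disjoint $3\times3$ neighbourhoods. Apply (F1) successively within each class. The probability of more than $N^{3/4}$ unlabelled cells is at most

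$$2^{CN^{4/5}}e^{-c\,dN^{3/4}},$$

which is negligible because $dN^{3/4}=N^{21/20}$.

Given $\mathcal G$, the mean spin of a tile with a circuit of spin $\pm$ is within $\delta$ of $\pm m$ with probability $1-o(1)$, by (F1) and ergodicity. There are of order $N^{6/5}$ tiles, and they are conditionally independent. It is therefore negligible that a fraction $\delta$ of them fail. Outside a negligible event, we conclude that

$$V=a(P)+o(1).\tag{A1}$$

**Impurity weights.** For regular $\omega$, $W_\omega$ equals $e^{o(N)}$ times the product of $f_x$ over unexposed impurities. These impurities lie in distinct tiles, at distance at least $d$ from the circuits. Those in cells labelled $\pm$ have conditional mean weight $f_\pm+O(e^{-cd})$. If at most $N^{3/4}$ cells are unlabelled, those cells contain $o(N)$ impurities, and so

$$\mu_0(W_\omega\,|\,\mathcal G)=f_-^{|\omega|}\,\kappa^{|\omega\cap P|}\,e^{o(N)}.\tag{A2}$$

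There are $e^{o(N)}$ label patterns. By Eq. (A1) and (F2), each pattern with $a(P)\le v_B+o(1)$ has probability at most $e^{-Nw\sqrt{a(P)}+o(N)}$. All weights lie between $e^{-CN}$ and $e^{CN}$, so negligible events can be dropped. Summing Eq. (A2) over patterns proves Eq. (4).

Finally, with probability tending to one, $\Lambda$ contains no dual path of diameter $d/2$. This holds up to the wall, because wired walls only suppress dual paths. All circuits are then joined to the wall, and all cells are labelled $-$. Equations (A1) and (A2) for this pattern give $Y_\omega(A)\ge e^{-o(N)}$. ∎

## Appendix B: Proof of Lemma 2

We grow a droplet one thin annulus at a time, in the spirit of the block dynamics of Ref. [1]. Fix a small $\eta>0$, and put $D(s)=sN\mathcal W$ and $s_j=j\eta$.

**Step 1: droplets in the pure model.** For $j\ge3$, let $E_j$ be the event that the origin is surrounded by a circuit of $+$ spins in $D(s_j-\eta)\setminus D(s_j-2\eta)$, and by a circuit of $-$ spins in $D(s_j+2\eta)\setminus D(s_j+\eta)$. For $j<3$, let $E_j$ be the sure event. We claim that

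$$\mu_0(E_j)\ge e^{-Nws_j-o(N)}.\tag{B1}$$

Approximate $\partial D(s_j)$ by a polygon within the gap between the two annuli, with $\tau$-length at most $N(ws_j+\delta)$. Cut it into segments $z$ of large fixed length. By the definition of $\tau$, the ends of each segment are dually connected within a bounded box with probability at least $e^{-\tau(z)-\delta|z|}$. The FKG inequality then gives a dual circuit in the gap with probability at least $e^{-N(ws_j+C\delta)}$.

Given the bonds in the gap, (F1) supplies open circuits in both annuli with probability tending to one. The dual circuit separates the inner one from the outer one and from the wall. They therefore receive the required spins with probability at least $1/4$. This proves Eq. (B1).

Let $\lambda_j=\mu_0(\cdot\,|E_j)$. Let $X_j=D(s_j-3\eta)$, taken empty for $j\le3$. Let $O_j$ be $\Lambda\setminus D(s_j+3\eta)$ with a layer of width $\eta N$ along the wall removed.

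Condition on the outermost $+$ circuit and the innermost $-$ circuit in their annuli, and use (F1). The marginal of $\lambda_j$ on $X_j\cup O_j$ is then within $o(1)$ of $\mu^+|_{X_j}\otimes\mu^-|_{O_j}$ in total variation. In particular, $V=s_j^2+O(\eta)$ with probability tending to one. We stop at an index $j_*$ with $s_{j_*}=\sqrt{v_B}+O(\eta)$, chosen so that $V>v_B+c\eta$ with probability tending to one.

**Step 2: including the impurities.** We construct probability measures $\nu_j$ such that, with $\nu_j$-probability tending to one,

$$\frac{d\nu_j}{d\mu}\le Y\,e^{N[F(s_j^2)+C\eta]}.\tag{B2}$$

In case (d), take $\nu_j=\lambda_j$. Inserting impurities one at a time, as in Section IV, gives

$$\ln\overline W=n\ln\hat f+O(1),\qquad\hat f=|\Lambda|^{-1}\sum_xf_x,\tag{B3}$$

uniformly in $\sigma$. By ergodicity, $\hat f/f_-=1+(\kappa-1)s_j^2/R^2+O(\eta)$ with probability tending to one. Together with Eq. (B1), this gives Eq. (B2).

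In case (s), surround each unexposed impurity $x$ by a square of radius $d$. Let $\bar f_x$ be the pure-model mean of $f_x$ given the spins outside this square. Let $\omega_j$ consist of the unexposed impurities whose squares and adjacent sites lie in $X_j\cup O_j$. Put

$$\nu_j=\lambda_j\prod_{x\in\omega_j}\frac{f_x}{\bar f_x}.$$

This is the probability measure obtained from $\lambda_j$ by resampling the squares independently with weights $f_x$. The resampling leaves every $\bar f_x$ unchanged, and changes $V$ by $o(1)$.

Only $O(\eta N)$ impurities lie outside $\omega_j$. Hence

$$\frac{d\nu_j}{d\mu}=\frac{Y\,\mathbf 1_{E_j}}{\mu_0(E_j)}\,e^{-2mNV+O(\eta N)}\prod_{x\in\omega_j}\frac{f_-}{\bar f_x}.$$

Tail triviality gives $\bar f_x\to f_\pm$ in $L^1(\mu^\pm)$. By Markov's inequality, the last product is $\kappa^{-|\omega_j\cap X_j|}e^{o(N)}$ with probability tending to one. The assumed cell counts and Eq. (B1) again give Eq. (B2).

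**Step 3: joining consecutive droplets.** Let $T_j$ be the $3d$-neighbourhood in $\Lambda$ of $\Lambda\setminus(X_j\cup O_{j+1})$. It has $O(\eta N^2)$ sites. By Step 1, the marginals of $\lambda_j$ and $\lambda_{j+1}$ on $X_j\cup O_{j+1}$ differ by $o(1)$. Outside $T_j$ the two measures undergo the same resampling, so $\nu_j$ and $\nu_{j+1}$ have marginals there that differ by $o(1)$.

Let $u_j$ be the $\mu$-average of $u$ given the spins outside $T_j$. Then $\nu_j(u_j)-\nu_{j+1}(u_j)=o(1)$. Apply the Cauchy–Schwarz inequality to $u-u_j$ on the sets where Eq. (B2) holds. This gives

$$|\nu_{j+1}(u)-\nu_j(u)|\le o(1)+2\Big[Y\,e^{N(\max F+C\eta)}\,\mu\big((u-u_j)^2\big)\Big]^{1/2},\tag{B4}$$

where the maximum is over $[0,v_B]$.

Changing spins in $T_j$ changes $U$ by $O(\eta N)$. This follows from Eq. (B3) in case (d), and from the cell counts in case (s). The conditional measure on $T_j$ thus has density $e^{O(\eta N)}$ relative to the pure one, and (F3) gives

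$$\mu\big((u-u_j)^2\big)\le e^{C\sqrt\eta\,N}\sum_x\mu\big([u(\sigma^x)-u(\sigma)]^2\big).$$

Now $\nu_0(u)\to0$ and $\nu_{j_*}(u)\to1$. For some $j$, the left side of Eq. (B4) is therefore at least $1/(2j_*)$. Letting $N\to\infty$ and then $\eta\to0$ proves the lemma. ∎

## Appendix C: Relaxation of the impurities at fixed spins

Fix $\sigma$ and label the impurities. Consider the auxiliary chain that picks an impurity uniformly and resamples its position given the others. The new position has weights bounded above and away from zero on all free sites. The same rule defines the chain on all of $\Lambda^n$.

Moving another impurity alters these weights on at most ten sites, so it changes the conditional law by $O(1/|\Lambda|)$. Since $n/|\Lambda|\to0$, path coupling contracts the Hamming distance by a factor at most $1-1/(2n)$. The spectral gap is therefore at least $1/(2n)$ [18]. It follows that

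$$\mathrm{Var}(u\,|\,\sigma)\le C\sum_{x,y}\mu\big([u(\sigma,\omega^{xy})-u(\sigma,\omega)]^2\,\big|\,\sigma\big),$$

where $\omega^{xy}$ moves an impurity from $x$ to a free site $y$, and equals $\omega$ if this is impossible.

Join $x$ to $y$ by a self-avoiding path of allowed displacements. Let $x=x_0,\dots,x_k$ be the impurities along it. Move $x_k$ step by step to $y$, then $x_{k-1}$ to $x_k$, and so on. Each intermediate set differs from $\omega$ at no more than four sites, so its weight is within a constant factor of the initial weight. Each step is used by at most $N^C$ triples $(\omega,x,y)$.

A step at fixed $\sigma$ consists of one physical swap and at most one transmutation. Both have rates at least $\alpha N^{-C}$. The Cauchy–Schwarz inequality along the paths gives $\mu(\mathrm{Var}(u\,|\,\sigma))\le\alpha^{-1}N^C\mathcal E(u)$. ∎

## Appendix D: The partition coefficient

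**Monotonicity.** Differentiating Eq. (3) gives

$$\frac{\partial\ln\kappa}{\partial\epsilon_d}=-\frac\beta2\big(\langle S\rangle'_+-\langle S\rangle'_-\big),$$

where the primes denote the states $\mu^\pm$ reweighted by $f_x$. These are the $\pm$ states of one ferromagnet, with a site removed and a field on its neighbours, so they are stochastically ordered. Equality of the two means would force the four neighbours to have the same law in both states. Undoing the reweighting would then give $m=0$. The derivative is therefore strictly negative.

**Closed form.** Let $p_s=\mu^+(S=s)$, $t=\tanh2K$ and $t'=\tanh4K$. Let $c_1,c_d,c_2$ be the pair correlations at separations $(1,0),(1,1),(2,0)$. The conditional mean of the central spin is $\tanh KS$, so

$$\langle S\rangle_+=4m,\quad\langle\tanh KS\rangle_+=m,\quad\langle S\tanh KS\rangle_+=4c_1,\quad\langle S^2\rangle_+=4(1+2c_d+c_2).$$

Solving these linear equations gives

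$$p_4-p_{-4}=\frac{m(2t-1)}{2t-t'},\qquad p_4+p_{-4}=\frac{t(1+2c_d+c_2)/2-c_1}{2t-t'},$$

$$p_2-p_{-2}=2(m-p_4+p_{-4}),\qquad p_2+p_{-2}=1+2c_d+c_2-4(p_4+p_{-4}).$$

With normalisation, these determine Eq. (3) and $\kappa_\infty=p_{-4}/p_4$.

The correlations are known [19]. Let $k=\sinh^{-2}2K$, and let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$. Then

$$m=(1-k^2)^{1/8},\qquad c_d=\frac{2\mathbf E}{\pi},\qquad c_1=\coth2K\Big[\frac12+\frac{(1-k)\mathbf K}{\pi}\Big],$$

$$c_2=c_1^2+k\,(\cosh2K-c_1\sinh2K)^2-\frac{4\,[\mathbf E-(1-k^2)\mathbf K]^2}{\pi^2k}.$$

At $K=0.67$ they give $p_4=0.97466$ and $p_{-4}=4.70\times10^{-6}$, so $\ln(1/\kappa_\infty)=12.24$.
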